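\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb,mathrsfs,enumerate,times,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\CP{\mathbb{CP}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\P{\mathbb{P}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Fscr{\mathscr{F}}
\newcommand\Lscr{\mathscr{L}}
\newcommand\Mscr{\mathscr{M}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Sscr{\mathscr{S}}
\newcommand\Vscr{\mathscr{V}}
\newcommand\bd{\mathbf{d}}
\newcommand\Pic{\operatorname{Pic}}
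\newcommand\Sym{\operatorname{Sym}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\codim{\operatorname{codim}}
\newcommand\ev{\operatorname{ev}}
\newcommand\St{\mathrm{St}}

\begin{document}

\begin{center}
{\bf\LARGE The h-principle for compact Legendrian curves\\[1mm]
and spaces of minimal surfaces in $\CP^2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{quote}
{\small
\noindent{\bf Abstract}\ \
Let $M$ be a compact Riemann surface and let $X=\P(T^*\CP^2)$ carry its standard complex contact
structure. We show that the space of holomorphic Legendrian curves $M\to X$ of degree $d$ and class $e$
has the integral homology of the corresponding space of continuous maps, in a range which grows linearly
with $\min\{|d-e|,\,2d-e,\,2e-d\}$. This extends Segal's theorem to maps subject to a nonintegrable
differential constraint. It is a special case of a theorem on superhorizontal curves in flag manifolds
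of $\C^{n+1}$, that is, on projective curves with prescribed Pl\"ucker characters. As an application
we identify the stable homology of the spaces of branched minimal immersions $M\to\CP^2$ of given
degree and area, and in particular of the higher critical manifolds of the energy of maps $S^2\to\CP^2$.

\vspace{2mm}
\noindent{\bf Keywords}\ \ complex contact manifold, Legendrian curve, h-principle, flag manifold,
harmonic map, stable homology

\vspace{1mm}
\noindent{\bf MSC (2020)}\ \ 53D10; 14H51, 55R80, 58D15, 58E20}
\end{quote}

\section{Introduction}\label{sec:intro}

A {\em complex contact structure} on a complex manifold $X$ is a completely nonintegrable holomorphic
field of hyperplanes $\xi\subset TX$. A holomorphic map from a Riemann surface $M$ to $X$ which is
tangent to $\xi$ is a {\em Legendrian curve}. The projectivised cotangent bundle of any complex manifold
of dimension at least two has a canonical contact structure. The oldest example is
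\[
	X=\P(T^*\CP^2)=\{(p,l): p \text{ is a point of the line } l\subset\CP^2\},
\]
where a Legendrian curve with nonconstant projection is a plane curve together with its tangent lines.

When $M$ is open or bordered, Legendrian curves tend to obey the h-principle. Forstneri\v c and
L\'arusson proved the parametric h-principle in $\C^{2n+1}$ \cite{FL1}. In projectivised cotangent
bundles they proved the basic h-principle, and the $1$-parametric one for curves with immersed
projection \cite{FL2}. For projective spaces, see their work with Alarc\'on \cite{AFL}. These results
rest on Runge approximation and Oka theory, which are not available on a compact surface. Indeed, the
compact Legendrian curves in a given homotopy class form a finite dimensional variety, which may be empty.

The form that an h-principle should take in the compact case was found by Segal \cite{Segal}. If $M$ is
compact of genus $g$, then the space of holomorphic maps $M\to\CP^n$ of degree $d$ has the homology of
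the space of continuous maps of degree $d$ in dimensions below $(d-2g)(2n-1)$. This was extended to
Grassmannians and flag manifolds by Guest \cite{Guest}, Kirwan \cite{Kirwan}, and Boyer, Hurtubise, Mann
and Milgram \cite{BHMM}, among others. Those theorems concern {\em all} holomorphic maps. Compact
Legendrian curves, and the harmonic maps which they define by the twistor constructions of Bryant
\cite{Bryant} and Eells and Wood \cite{EW}, are less well understood. The work known to us deals with
the dimension, smoothness, components and fundamental groups of their moduli spaces; see Loo \cite{Loo},
Ye \cite{Ye}, Guest and Ohnita \cite{GO}, and Furuta, Guest, Kotani and Ohnita \cite{FGKO}. Closest to our
subject are the theorems of Crawford \cite{Crawford} and of Lemaire and Wood \cite{LW}, by which the
harmonic maps $S^2\to\CP^2$ of given degree and energy form a connected smooth manifold.

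In this paper we prove a theorem of Segal's type for Legendrian curves, in every genus.
A continuous map $M\to X=\P(T^*\CP^2)$ has a {\em degree} $d$ and a {\em class} $e$, the degrees of its
projections to the plane and to the dual plane. Let $\Cscr_{d,e}(M,X)$ be the space of continuous
maps with these invariants, and let $\Lscr_{d,e}(M,X)$ be the subspace of holomorphic Legendrian curves.
We show that {\em for $0<d<e<2d$, the inclusion
$\Lscr_{d,e}(M,X)\hookrightarrow\Cscr_{d,e}(M,X)$ induces an isomorphism of integral homology groups in
all degrees}
\begin{equation}\label{eq:range}
	i\ \le\ \min\Bigl\{2(2d-e+g-2),\ \frac{e-d-4}{5}-8g\Bigr\}
\end{equation}
(see Theorem \ref{th:legendrian}). Projective duality gives the same result for $e<d<2e$. By Pl\"ucker's
formula, Legendrian curves with $d,e>0$ can exist only in the wedge $e\le 2d+2g-2$, $d\le 2e+2g-2$.
Thus, in each fixed homological degree, the h-principle holds on the whole wedge apart from strips of
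bounded width along its two edges and along the diagonal.

The proof applies to projective curves in any dimension. A curve in $\CP^n$, together with its
osculating spaces up to a given order, is a {\em superhorizontal} curve in a flag manifold. Its homotopy
class records the degree of the curve and its total ramification of each order. Our main result,
Theorem \ref{th:main}, is the h-principle for these curves.

The threefold $\P(T^*\CP^2)$ is the twistor space of $\CP^2$. We deduce that {\em the space of branched
minimal immersions $M\to\CP^2$ of degree $q$ and area $A$ has the homology of a component of
$\Cscr(M,X)$, in a range which grows linearly with $\min\{|q|,A-3|q|\}$}
(see Theorem \ref{th:minimal}). When $M=S^2$, these are the higher critical manifolds of the energy.
We find that their stable rational homology is that of $S^2\times S^3\times S^5$, and we compute their
first integral homology group (see Corollary \ref{cor:spheres}).

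The proof has three parts. Once enough local data are fixed at the ramification points, the
superhorizontality condition becomes linear (Sect.\ \ref{sec:basic}). For polynomials, linear equations
of this kind appear in \cite{Crawford,LW}. We then prove an h-principle for families of linear systems
(Sect.\ \ref{sec:linear}), by a variant of Vassiliev's resolution of discriminants \cite{Vassiliev},
truncated as by Mostovoy \cite{Mostovoy}; see also Aumonier \cite{Aumonier}. The remaining difficulty is
that our linear systems jump in dimension and need not separate jets. We show that the curves for
which this happens have high codimension, on every compact Riemann surface (Sect.\ \ref{sec:genpos}).
Here we use a homogeneity argument in the spirit of Kleiman \cite{Kleiman}, and the Wronskian
dimension count of Eisenbud and Harris \cite{EH}.

\begin{remark}
The term h-principle is used as in \cite{FL2}. A formal Legendrian curve is a continuous map together with a
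complex linear bundle map $TM\to\xi$ over it, and these retract onto $\Cscr(M,X)$. Our results concern
homology and not homotopy groups. They do not cover the strip along the diagonal $d=e$, the contact manifold
$\CP^3$, or contact manifolds of higher dimension; see the problems in Sect.\ \ref{sec:minimal}.
\qed\end{remark}

\section{Basic results on superhorizontal curves}\label{sec:basic}

In this section we describe superhorizontal curves by linear equations, and we compare the resulting
formal problem with the space of continuous maps. The outcome is contained in
Propositions \ref{prop:model} and \ref{prop:formal}.

Throughout the paper, $M$ is a compact connected Riemann surface of genus $g$ with canonical bundle $K$.
Spaces of maps carry the compact-open topology, and homology is integral unless stated otherwise.
The relative homology of a map is that of its mapping cylinder.

Fix integers $1\le m<n$, and let $X$ be the manifold of flags $E_0\subset\dots\subset E_m\subset\C^{n+1}$
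with $\dim E_j=j+1$. A map $M\to X$ is a flag of subbundles $E_j$ of the trivial bundle. Its homotopy
class is determined by $\bd=(d_0,\dots,d_m)$, where $d_j=-\deg E_j$, and we write $\Cscr_\bd(M,X)$ for the
corresponding component of $\Cscr(M,X)$. Set $Q_j=E_j/E_{j-1}$, with $E_{-1}=0$ and $d_{-1}=0$.

A holomorphic map $M\to X$ is {\em superhorizontal} if the derivative of every local holomorphic section of $E_{j-1}$
lies in $K\otimes E_j$, for $j=1,\dots,m$. Let $\Sscr_\bd(M,X)$ be the space of such maps in the class
$\bd$. For $m=1$ and $n=2$ we have $X=\P(T^*\CP^2)$, and superhorizontal means Legendrian.

Differentiation induces holomorphic maps $\beta_j:Q_{j-1}\to K\otimes Q_j$. If $\beta_j\equiv0$, then
$E_{j-1}$ is constant. So when $d_{j-1}>0$, the map $\beta_j$ has a zero divisor $D_j$, the
$j$-th {\em ramification divisor}, of degree
\[
	\kappa_j=2g-2-d_{j-2}+2d_{j-1}-d_j,\qquad j=1,\dots,m.
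\]
We shall use the numbers
\[
	\delta=\sum_{j=1}^m\kappa_j,\qquad a=\sum_{j=1}^m j\kappa_j,\qquad
	\chi=d_0+1-g-\delta=d_m-d_{m-1}-(2m+1)(g-1).
\]
Until the end of Sect.\ \ref{sec:main} we assume that
\begin{equation}\label{eq:standing}
	\kappa_j\ge\max\{0,2g-1\}\quad(j=1,\dots,m),\qquad \chi\ge 2n+2.
\end{equation}
Then $\deg Q_0<\dots<\deg Q_m<0$, so all $d_j$ are positive. Also, $d_0>2g-2$.

Let $L$ be a line bundle on $M$ of degree $d_0$, and let $D_j$ be an effective divisor of degree
$\kappa_j$ for $j=1,\dots,m$. Differential operators $L\to\Oscr_M$ with meromorphic coefficients form a
sheaf of left $\Oscr_M$-modules. In a local coordinate $z$ we write $\partial=d/dz$, and $s_j$ denotes a local
equation of $D_j$.

\begin{definition}
A {\em chain} over $(L,D_1,\dots,D_m)$ is a sequence of submodules $F_0\subset\dots\subset F_m$ of this sheaf
with the following local description. The module $F_j$ is generated by $P_0,\dots,P_j$, where
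$P_0$ is a holomorphic trivialisation of $L$ and
\begin{equation}\label{eq:chain}
	\partial\circ P_{j-1}=s_jP_j+\sum_{l<j}c_{jl}P_l,\qquad j=1,\dots,m,
\end{equation}
for some holomorphic functions $c_{jl}$.
\end{definition}

The operator $P_j$ has order $j$, so $F_j$ is locally free of rank $j+1$, and
\begin{equation}\label{eq:graded}
	F_j/F_{j-1}\cong L^{-1}\otimes K^{-j}(D_1+\dots+D_j).
\end{equation}
Away from the divisors, $F_j$ consists of all holomorphic operators of order at most $j$.

Given $P_0,\dots,P_{j-1}$, the choice of $F_j$ is the same as the choice of the $c_{jl}$ modulo $s_j$.
Invariantly, put $F'_j=F_{j-1}+\partial F_{j-1}$. Then $F_j$ corresponds to a splitting of
$F_j'\to F_j'/F_{j-1}$ over the scheme $D_j$, and these splittings form an affine space of dimension
$j\kappa_j$. Fix a Poincar\'e bundle on $\Pic^{d_0}(M)\times M$, and perform this construction over the
universal divisors. We see that the data $\lambda=(L,D_1,\dots,D_m,F_0,\dots,F_m)$ form a smooth connected
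quasiprojective variety $\Lambda$, and that
\begin{equation}\label{eq:tower}
	\Lambda\longrightarrow \Pic^{d_0}(M)\times\prod_{j=1}^m\Sym^{\kappa_j}(M)
\end{equation}
is a tower of affine bundles with fibres of dimension $a$. The $F_j$ form algebraic vector bundles on
$\Lambda\times M$.

For $\lambda\in\Lambda$, let $\Vscr_\lambda\subset L$ be the sheaf of holomorphic sections $f$ such that
$Pf$ is holomorphic for every $P\in F_m$. It is a sheaf of vector spaces, though not of $\Oscr_M$-modules.
Each of its sections $f$ defines a holomorphic section $P\mapsto Pf$ of $F_m^*$.

\begin{lemma}\label{lem:local}
Let $\lambda\in\Lambda$.
\begin{enumerate}[\rm (a)]
\item For every $x\in M$, the stalk of $\Vscr_\lambda$ at $x$ maps onto the fibre of $F_m^*$ at $x$.
\item The quotient $L/\Vscr_\lambda$ is supported on the divisors and has dimension $\delta$.
\item The Wronskian of any $r\ge m+1$ sections of $\Vscr_\lambda$ vanishes on $\sum_j(r-j)D_j$, a divisor of
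degree $r\delta-a$.
\end{enumerate}
\end{lemma}

\begin{proof}
In terms of $u_j=P_jf$, the relations \eqref{eq:chain} read
\[
	u_{j-1}'=s_ju_j+\sum_{l<j}c_{jl}u_l,\qquad j=1,\dots,m.
\]
For a given holomorphic function $u_m$, this is a nonsingular linear system of differential equations for
$u_0,\dots,u_{m-1}$. It can be solved with arbitrary initial values at $x$, which gives (a).

Let $\Vscr^j$ be the sheaf defined by $F_j$ in place of $F_m$, so $\Vscr^0=L$. Then $\Vscr^j$ is the kernel of
\[
	\Vscr^{j-1}\to\Oscr/(s_j),\qquad f\mapsto u_{j-1}'-\sum_{l<j}c_{jl}u_l .
\]
The right hand side can be made equal to any holomorphic germ, by solving the first $j$ equations with that germ
in place of $s_ju_j$. Hence $\Vscr^{j-1}/\Vscr^j$ has dimension $\kappa_j$, which proves (b).

Finally, express $P_0,\partial P_0,\dots,\partial^{r-1}P_0$ in terms of
$P_0,\dots,P_m,\partial P_m,\dots,\partial^{r-1-m}P_m$. By \eqref{eq:chain}, the transition matrix is
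holomorphic and triangular, with $l$-th diagonal entry $s_1\cdots s_{\min\{l,m\}}$ for $l=0,\dots,r-1$.
Its determinant is $\prod_j s_j^{r-j}$, and (c) follows.
\end{proof}

Set $V_\lambda=H^0(M,\Vscr_\lambda)$. Since $h^0(L)=d_0+1-g$, part (b) gives
\[
	\dim V_\lambda=\chi+h(\lambda),\qquad
	h(\lambda):=\dim\operatorname{coker}\bigl(H^0(L)\to L/\Vscr_\lambda\bigr).
\]
In the proof of (b), divide successively by the $s_j$ with remainder, treating $\lambda$ as a parameter.
This shows that, locally on $\Lambda$, the space $V_\lambda$ is the kernel of a linear map
$H^0(L)\to\C^\delta$ depending holomorphically on $\lambda$. All these constructions are algebraic.

An element $f\in V_\lambda^{n+1}$ defines a bundle map $\phi_f:F_m\to M\times\C^{n+1}$, $P\mapsto Pf$. Let
\begin{align*}
	Y&=\{(\lambda,f): f\in V_\lambda^{n+1},\ \phi_f\text{ is injective on every fibre}\},\\
	\Fscr&=\{(\lambda,\phi): \phi:F_m\to M\times\C^{n+1}\text{ is a continuous injective bundle map}\}.
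\end{align*}
Then $Y$ is a quasiprojective variety and $\Fscr$ is a fibre bundle over $\Lambda$. Scalar multiplication makes
both of them principal $\C^*$-bundles over their quotients. The flag $E_j=\phi(F_j)$ has class $\bd$ by
\eqref{eq:graded}, so we have maps
\begin{equation}\label{eq:factor}
	Y/\C^*\longrightarrow\Fscr/\C^*\longrightarrow\Cscr_\bd(M,X).
\end{equation}

\begin{proposition}\label{prop:model}
The composition \eqref{eq:factor} is a homeomorphism onto $\Sscr_\bd(M,X)$.
\end{proposition}

\begin{proof}
For $(\lambda,f)\in Y$, the relations \eqref{eq:chain} say that the flag $\phi_f(F_j)$ is superhorizontal, with
ramification divisors $D_j$.

Conversely, take a curve in $\Sscr_\bd(M,X)$. It determines $L\cong E_0^{-1}$ and, up to a scalar, the inclusion
$f\in H^0(L)^{n+1}$ of $E_0$. No $\beta_j$ vanishes identically. Hence $P\mapsto Pf$ identifies the meromorphic
operators of order at most $j$ with the meromorphic sections of $E_j$. We must take for $F_j$ the preimage
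of the holomorphic sections. Choose $P_j$ so that $P_jf$ generates $Q_j$. Then \eqref{eq:chain} holds, with $s_j$ the local
expression of $\beta_j$. The divisor of a nonzero holomorphic section depends continuously on the section.
Therefore $L$, the $D_j$ and the $c_{jl}$ can be taken to depend continuously on the curve.
\end{proof}

\begin{proposition}\label{prop:formal}
The map $\Fscr/\C^*\to\Cscr_\bd(M,X)$ is $(2(\kappa-g)+1)$-connected, where $\kappa=\min_j\kappa_j$.
\end{proposition}

\begin{proof}
Let $T=(\C^*)^{m+1}$, and let $\St$ be the space of linear injections $\C^{m+1}\to\C^{n+1}$.
The maps $\St\times_TET\to\St/T\to X$ are fibre bundles with contractible fibres. Split the filtration of $F_m$
continuously over $\Lambda\times M$. This gives a $T$-bundle, and hence a classifying map
$\Lambda\to\Cscr(M,BT)$. An injection $F_m\to M\times\C^{n+1}$ is a section of the associated bundle with
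fibre $\St$. So $\Fscr$ is the pullback to $\Lambda$ of the fibration
\[
	\Cscr(M,X)\simeq\Cscr(M,\St\times_TET)\longrightarrow\Cscr(M,BT).
\]
Now pass to $\Lambda\times\CP^\infty$ and tensor $F_m$ with the tautological line bundle of $\CP^\infty$.
This replaces $\Fscr$ by its homotopy quotient by $\C^*$, which is weakly equivalent to $\Fscr/\C^*$. It
therefore suffices to show that the map from $\Lambda\times\CP^\infty$ to the relevant component of
$\Cscr(M,BT)$ has the stated connectivity.

The map \eqref{eq:tower} is a homotopy equivalence. Use as coordinates on $T$ the inverse of the first
character and the quotients of consecutive characters. By \eqref{eq:graded}, up to twisting by the fixed bundle $K$,
our map becomes the product of
\[
	\Pic^{d_0}(M)\times\CP^\infty\to\Cscr_{d_0}(M,\CP^\infty)
	\quad\text{and}\quad
	\Sym^{\kappa_j}(M)\to\Cscr_{\kappa_j}(M,\CP^\infty),\ \ 1\le j\le m.
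\]
These classify the twisted Poincar\'e bundle and the universal divisors, respectively.

The nonzero homotopy groups of a component of $\Cscr(M,\CP^\infty)$ are $\pi_1=H^1(M;\Z)$ and $\pi_2=\Z$. The
Poincar\'e bundle identifies $\pi_1(\Pic)$ with $H^1(M;\Z)$, so the first map is a weak equivalence. The same
holds with $\kappa_j$ in place of $d_0$. By \eqref{eq:standing}, $\Sym^{\kappa_j}(M)$ is a
$\CP^{\kappa_j-g}$-bundle over $\Pic^{\kappa_j}(M)$, and the line bundle of the universal divisor is the
Poincar\'e bundle tensored with the relative $\Oscr(1)$. Thus the second map factors through
$\Pic^{\kappa_j}(M)\times\CP^\infty$, by a map over $\Pic^{\kappa_j}(M)$ which on each fibre is homotopic to the
inclusion $\CP^{\kappa_j-g}\subset\CP^\infty$. This inclusion is $(2(\kappa_j-g)+1)$-connected.
\end{proof}

\section{An h-principle for families of linear systems}\label{sec:linear}

Let $B$ be a smooth connected quasiprojective variety, and let $V\to B$ and $J\to B\times M$ be algebraic vector
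bundles. Let $\ev:V\times M\to J$ be an algebraic map of vector bundles over $B\times M$. Let
$\Sigma\subset J$ be a closed algebraic subset which has complex codimension at least $2$ in every fibre.

Denote by $\Gamma$ the space of pairs $(b,\phi)$, where $b\in B$ and $\phi$ is a continuous section of
$J|_{\{b\}\times M}$ avoiding $\Sigma$. Let $U\subset V$ be the open set of those $v$ for which
$\ev(v,\cdot)$ avoids $\Sigma$. We do not assume that $U\to B$ is a fibration.

\begin{theorem}\label{th:linear}
Let $k\ge2$. Assume that $\ev:V_b\to\bigoplus_{j=1}^kJ_{b,x_j}$ is surjective for every $b\in B$ and all
distinct $x_1,\dots,x_k\in M$. Then $H_i(\Gamma,U)=0$ for $i<k$.
\end{theorem}

\begin{proof}
We enlarge $V$ by one real dimension at a time. Let $\sigma_1,\sigma_2,\dots$ be continuous semialgebraic
sections of $J$ over $B\times M$. Extend $\ev$ to $V\times\R^l$ by
\[
	\ev(v,t,x)=\ev(v,x)+\sum_{j=1}^lt_j\sigma_j(b,x),\qquad v\in V_b .
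\]
Let $U_l\subset V\times\R^l$ be the open set where this section avoids $\Sigma$, so $U_0=U$.

\smallskip
\noindent{\em Step 1: $H_i(U_{l+1},U_l)=0$ for $i<k$.}
The manifold $U_{l+1}$ is the union of two halves with common boundary $U_l$, according to the sign of
$t=t_{l+1}$. By excision and symmetry it suffices to consider $U^+=U_{l+1}\cap\{t\ge0\}$. Put
\[
	N=\dim_\R(V\times\R^l),\qquad W=V\times\R^l\times[0,\infty),\qquad \Delta=W\setminus U^+ .
\]
The compactly supported cohomology of the product of any locally compact space with $[0,\infty)$ vanishes.
This applies to $W$, so Lefschetz duality gives
\[
	H_i(U^+,U_l)\cong H_c^{N+1-i}(U^+)\cong H_c^{N-i}(\Delta).
\]
We must show that $H_c^j(\Delta)=0$ for $j>N-k$.

For $w\in\Delta$, let $S(w)\subset M$ be the nonempty compact set where $\ev(w,\cdot)$ meets $\Sigma$.
Embed $M$ semialgebraically in a Euclidean space so that any $2k$ distinct points are affinely independent.
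Let $R_j$ be the set of pairs $(w,y)$ such that $w\in\Delta$ and $y$ is a convex combination of at most $j$ points of $S(w)$.
These are closed semialgebraic sets. Put $R=R_{k-1}$. The projection $\rho:R\to\Delta$ is proper.

On $R_j\setminus R_{j-1}$, the point $y$ determines its unordered set of $j$ vertices, and does so continuously.
Fix a Hermitian metric on $V$. Let $v(b,y)$ be the shortest vector in $V_b$ whose evaluation agrees with
$\sigma_{l+1}$ at these vertices. It exists and is continuous in $(b,y)$ by the surjectivity assumption.
Replacing the $V$-component $v$ of $w$ by $v+t\,v(b,y)$ gives a homeomorphism
\[
	R_j\setminus R_{j-1}\cong\bigl((R_j\setminus R_{j-1})\cap\{t=0\}\bigr)\times[0,\infty).
\]
So every stratum has vanishing compactly supported cohomology, and $H_c^*(R)=0$.

Let $I$ be the set of $(w,x_1,\dots,x_k)$ with distinct $x_j\in S(w)$. Each $x_j$ has $2$ real parameters and,
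by the surjectivity assumption, imposes at least $4$ real conditions on $v$. Hence $\dim I\le N+1-2k$.
Let $Z_0\subset\Delta$ be the projection of $I$ and let $Z$ be its closure. Then $\dim Z\le N+1-2k$ as well.

The set $\rho^{-1}(Z_0)$ is the image of the product of $I$ with a $(k-2)$-simplex. Over $\Delta\setminus Z_0$,
the fibres of $\rho$ are simplices of dimension at most $k-2$. Consequently
\[
	\dim\rho^{-1}(Z)\le N-1-k .
\]
The Vietoris--Begle theorem and the vanishing of $H_c^*(R)$ now give
\[
	H_c^j(\Delta\setminus Z)\cong H_c^j\bigl(R\setminus\rho^{-1}(Z)\bigr)\cong H_c^{j-1}\bigl(\rho^{-1}(Z)\bigr)=0,
	\qquad j>N-k.
\]
Since $H_c^j(Z)$ also vanishes for $j>N-k$, so does $H_c^j(\Delta)$.

\smallskip
\noindent{\em Step 2: approximation.}
A class in $H_i(\Gamma,U)$ is carried by a compact polyhedral pair $(P,P_0)$, with a map
$p\mapsto(b(p),\phi_p)$ from $P$ to $\Gamma$ and a lifting $v:P_0\to U$. Extend $v$ to a continuous section of
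$b^*V$ over $P$, and put $\psi_p=\phi_p-\ev(v(p),\cdot)$. This vanishes for $p\in P_0$.

By the Weierstrass theorem and semialgebraic partitions of unity, each $\psi_p$ can be approximated
uniformly by the restriction of a continuous semialgebraic section of $J$. For $p\in P_0$ we take the zero
section. A partition of unity on $P$ then yields sections $\sigma_1,\dots,\sigma_l$ and continuous functions
$t_j$ on $P$, vanishing on $P_0$, such that $\sum_jt_j(p)\sigma_j(b(p),\cdot)$ is as close to $\psi_p$ as we wish,
uniformly in $p$. If it is close enough, then $p\mapsto(v(p),t(p))$ maps $P$ to $U_l$. The induced map to
$\Gamma$ is linearly homotopic to the given one, relative to $P_0$. So our class comes from $H_i(U_l,U)$,
which is zero for $i<k$ by Step 1.
\end{proof}

\section{A general position theorem for ramification data}\label{sec:genpos}

We wish to apply Theorem \ref{th:linear} to the spaces $V_\lambda^{n+1}$. Their dimension jumps, and they need
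not satisfy the surjectivity hypothesis. In this section we show that the exceptional values of $\lambda$
can be discarded without changing the homology in low degrees. No generality is required of $M$.

\begin{theorem}\label{th:genpos}
Let $k\ge2$, and assume that
\begin{equation}\label{eq:k}
	(m+4)k\ \le\ \chi+3-\bigl(4(n+1)^2+1\bigr)g .
\end{equation}
Then there is a closed algebraic subset $\Lambda'\subset\Lambda$ of codimension at least $k$ with the following
properties, where $\Lambda^\circ=\Lambda\setminus\Lambda'$ and $Y^\circ=Y|_{\Lambda^\circ}$.
\begin{enumerate}[\rm (1)]
\item If $\lambda\in\Lambda^\circ$, then $h(\lambda)=0$, and $V_\lambda\to\bigoplus_{x\in S}(F_m^*)_x$ is
surjective for every set $S\subset M$ of $k$ points.
\item $H_i(Y,Y^\circ)=0$ for $i<k-1$.
\end{enumerate}
\end{theorem}

The proof depends on two dimension estimates. The first is made in $\Lambda$ and the second in $Y$.

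\begin{lemma}\label{lem:base}
There is a closed algebraic subset $\Lambda'\subset\Lambda$ of codimension at least
\[
	b:=\chi-(m+2)k-g+1
\]
such that condition {\rm (1)} holds on its complement.
\end{lemma}

\begin{proof}
For a set $S$ of $k$ points, let $\Vscr_\lambda^S$ be the kernel of
$\Vscr_\lambda\to\bigoplus_{x\in S}(F_m^*)_x$. By Lemma \ref{lem:local}, the quotient $L/\Vscr_\lambda^S$ has
dimension $\delta'=\delta+(m+1)k$. Call $(\lambda,S)$ {\em special} if $H^0(L)\to L/\Vscr_\lambda^S$ is not
surjective. This is a constructible condition. If $(\lambda,S)$ is not special, then $h(\lambda)=0$ and
evaluation on $S$ is surjective. We let $\Lambda'$ be the closure of the set of those $\lambda$ which are special
for some $S$.

Fix $L$, $D_1,\dots,D_m$ and $S$, and let $\Lambda_0$ be the corresponding fibre of \eqref{eq:tower}. Since $S$ has $k$
parameters, it suffices to show that the special $\lambda\in\Lambda_0$ have codimension at least $b+k$.

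Let $S'$ be the union of $S$ and the supports of the divisors. Choose $\nu$ so large that every
$\Vscr_\lambda^S$ contains all germs vanishing to order $\nu$ on $S'$. The residue pairing identifies the dual
of $L/\Vscr_\lambda^S$ with a $\delta'$-dimensional space $\Theta_\lambda$ of principal parts, along $S'$, of meromorphic
sections of $K\otimes L^{-1}$. By Serre duality, $\lambda$ is special if and only if $\Theta_\lambda$ contains a nonzero
element which is {\em global}, that is, the principal part of a meromorphic section on $M$ with no other poles. Set
\[
	I=\{(\lambda,\theta):\lambda\in\Lambda_0,\ \theta\in\Theta_\lambda\},\qquad \dim I=a+\delta' .
\]

Let $u$ be a collection of nonvanishing holomorphic germs at the points of $S'$. Replacing each operator $P$ by
$P\circ u^{-1}$ near these points turns a chain into a chain with the same divisors, as we see from
\eqref{eq:chain}. It replaces $\Vscr_\lambda^S$ by $u\Vscr_\lambda^S$, and $\Theta_\lambda$ by $u^{-1}\Theta_\lambda$.
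After increasing $\nu$, we obtain an action on $I$ of the algebraic group
$G=\prod_{x\in S'}(\Oscr_x/\mathfrak m_x^\nu)^*$, for which the projection to $\theta$ is equivariant.

The principal parts with a given polar divisor $Z\ne0$ form a single $G$-orbit, of dimension $\deg Z$. So the
fibres of $I$ over this orbit are isomorphic to each other and have dimension at most $a+\delta'-\deg Z$.
If the orbit contains global elements, they form a set of dimension at most
\[
	h^0\bigl(K\otimes L^{-1}(Z)\bigr)\le\deg Z+2g-1-d_0 .
\]
Only finitely many $Z$ occur. Hence the pairs $(\lambda,\theta)\in I$ with $\theta$ nonzero and global form a set of
dimension at most $a+\delta'+2g-1-d_0$. This set is invariant under scaling of $\theta$. Its projection to $\Lambda_0$
therefore has codimension at least
\[
	d_0-\delta'-2g+2=\chi-(m+1)k-g+1=b+k. \qedhere
\]
\end{proof}

The fibres of $Y$ over $\Lambda'$ may be larger than the others, so this estimate does not pass directly to $Y$.
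Put $N=\dim\Lambda+(n+1)\chi$.

\begin{lemma}\label{lem:total}
We have $\dim Y|_{\Lambda'}\le N-b/2+2(n+1)^2g$.
\end{lemma}

\begin{proof}
For $j\ge0$, let $\Lambda(j)$ be the constructible set of those $\lambda\in\Lambda'$ which lie in the image of $Y$ and
have $h(\lambda)=j$. Put $r=2n+2$, so $r\le\chi$. For $\lambda\in\Lambda(j)$, call an $r$-tuple in $V_\lambda$
{\em admissible} if it is linearly independent and its first $n+1$ members give a point of $Y$. The admissible tuples
form a nonempty Zariski open subset of $V_\lambda^r$, of dimension $r(\chi+j)$. By Proposition \ref{prop:model},
an admissible tuple determines $\lambda$.

Fix $L,D_1,\dots,D_m$. Linearly independent sections have a nonzero Wronskian, so the Wronskian defines a morphism
\[
	\mathrm{Gr}\bigl(r,H^0(L)\bigr)\longrightarrow\P H^0\bigl(L^r\otimes K^{r(r-1)/2}\bigr).
\]
It is a linear projection of the Pl\"ucker embedding, and hence finite. By Lemma \ref{lem:local} (c), it maps the span
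of an admissible tuple into the linear system of sections vanishing on a fixed divisor of degree $r\delta-a$.
The dimension of a nonempty linear system is at most its degree. Allowing $r^2$ parameters for the choice of a basis,
we find that all admissible tuples over $(L,D_1,\dots,D_m)$ lie in a set of dimension at most
\[
	rd_0+r(r-1)(g-1)-r\delta+a+r^2=r\chi+r^2g+a .
\]
So $\Lambda(j)$ meets each fibre of \eqref{eq:tower} in dimension at most $a+r^2g-rj$, and
$\codim\Lambda(j)\ge rj-r^2g$. We also know that $\codim\Lambda(j)\ge b$. The average of the two bounds is
\[
	\codim\Lambda(j)\ge b/2+(n+1)j-2(n+1)^2g .
\]
The fibres of $Y$ over $\Lambda(j)$ have dimension $(n+1)(\chi+j)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:genpos}]
Take $\Lambda'$ from Lemma \ref{lem:base}, so (1) holds. Assumption \eqref{eq:k} says that
$b\ge2k-2+4(n+1)^2g$. In particular $b\ge k$. By Lemma \ref{lem:total}, the set $Y'=Y\setminus Y^\circ$ has dimension
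at most $N-(k-1)<N$. The set $Y^\circ$ is open in a vector bundle over $\Lambda^\circ$, so it is smooth of
dimension $N$.

Locally, $Y$ is defined by $(n+1)\delta$ holomorphic equations in a manifold of dimension $N+(n+1)\delta$. Hence no
irreducible component of $Y$ has dimension less than $N$, and $Y$ is a local complete intersection of pure
dimension $N$. On such a space, the shifted constant sheaf $\mathbb F_Y[N]$ is perverse for every field
$\mathbb F$ \cite[Theorem 5.1.20]{Dimca}. The cosupport condition for perverse sheaves gives
\[
	H^i(Y,Y^\circ;\mathbb F)=H^i_{Y'}(Y;\mathbb F)=0,\qquad i<N-\dim Y' .
\]
The integral homology groups of this pair of varieties are finitely generated, so (2) follows from the universal
coefficient theorem.
\end{proof}

\section{The h-principle for compact superhorizontal curves}\label{sec:main}

We can now prove our main result. The numbers $\kappa_j$ and $\chi$ are those of Sect.\ \ref{sec:basic}.

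\begin{theorem}\label{th:main}
Let $M$ be a compact Riemann surface of genus $g$, let $1\le m<n$, and let $X$ be the manifold of flags
$E_0\subset\dots\subset E_m\subset\C^{n+1}$ with $\dim E_j=j+1$. Assume that the class $\bd$ satisfies
\eqref{eq:standing}. Then the inclusion
\[
	\Sscr_\bd(M,X)\hookrightarrow\Cscr_\bd(M,X)
\]
induces an isomorphism on $H_i(\,\cdot\,;\Z)$ whenever
\[
	i\le2\bigl(\min_j\kappa_j-g\bigr)\qquad\text{and}\qquad
	(m+4)(i+2)\le\chi+3-\bigl(4(n+1)^2+1\bigr)g .
\]
\end{theorem}

\begin{proof}
Apply Theorem \ref{th:genpos} with $k=i+2$, and let $\Fscr^\circ=\Fscr|_{\Lambda^\circ}$. Over $B=\Lambda^\circ$,
the spaces $V_\lambda^{n+1}$ form an algebraic vector bundle $V$. Let $J=\Hom(F_m,\C^{n+1})$, and let $\Sigma\subset J$
be the set of noninjective maps. It has codimension $n+1-m\ge2$ in each fibre. By condition (1) of Theorem
\ref{th:genpos}, the map $f\mapsto\phi_f$ satisfies the hypothesis of Theorem \ref{th:linear}, with $U=Y^\circ$ and
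$\Gamma=\Fscr^\circ$. Thus $H_j(\Fscr^\circ,Y^\circ)=0$ for $j<k$.

Since $\Lambda'$ has complex codimension at least $k$ in the manifold $\Lambda$, the pair $(\Lambda,\Lambda^\circ)$ is
$(2k-1)$-connected. So is $(\Fscr,\Fscr^\circ)$, because $\Fscr\to\Lambda$ is a fibre bundle. Hence
$H_j(\Fscr,Y^\circ)=0$ for $j<k$. The exact sequence
\[
	H_j(\Fscr,Y^\circ)\longrightarrow H_j(\Fscr,Y)\longrightarrow H_{j-1}(Y,Y^\circ)
\]
and condition (2) of Theorem \ref{th:genpos} show that $H_j(\Fscr,Y)=0$ for $j<k$.

The homotopy quotients of $Y$ and $\Fscr$ by $\C^*$ fibre over $\CP^\infty$, with fibres $Y$ and $\Fscr$. By the
relative Serre spectral sequence, $H_j(\Fscr/\C^*,Y/\C^*)=0$ for $j<k$. So the first map in \eqref{eq:factor} is an
isomorphism on $H_i$. The second one is too, by Proposition \ref{prop:formal}. Proposition \ref{prop:model} identifies
their composition with the inclusion in the theorem.
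\end{proof}

\begin{remark}
When \eqref{eq:k} holds with $k=2$, the set $Y^\circ$ is dense in $Y$. Hence the space of superhorizontal curves is
irreducible of dimension $N-1$. For Legendrian curves in $\P(T^*\CP^2)$, this number is $d+e+4(1-g)$.
\qed\end{remark}

\section{Legendrian curves and minimal surfaces in the projective plane}\label{sec:minimal}

From now on, $X=\P(T^*\CP^2)$ is the manifold of flags $E_0\subset E_1\subset\C^3$. The degree and the class of a
map $M\to X$ are $d=d_0$ and $e=d_1$.

\begin{theorem}\label{th:legendrian}
Let $M$ be a compact Riemann surface of genus $g$, and let $0<d<e<2d$. Then the inclusions
\[
	\Lscr_{d,e}(M,X)\hookrightarrow\Cscr_{d,e}(M,X),\qquad \Lscr_{e,d}(M,X)\hookrightarrow\Cscr_{e,d}(M,X)
\]
induce isomorphisms on $H_i(\,\cdot\,;\Z)$ for all $i$ in the range \eqref{eq:range}.
\end{theorem}

\begin{proof}
Take $m=1$ and $n=2$ in Theorem \ref{th:main}. Then $\kappa_1=2d-e+2g-2$ and $\chi=e-d+3-3g$. The two
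inequalities for $i$ become \eqref{eq:range}. If they hold for some $i\ge0$, then so does \eqref{eq:standing}.
For the second inclusion, note that $(E_0,E_1)\mapsto(\operatorname{Ann}E_1,\operatorname{Ann}E_0)$ preserves the
contact structure and interchanges the degree and the class.
\end{proof}

Give $\CP^2$ the Fubini--Study metric in which a line has area $1$. Let $\Mscr_{q,A}(M)$ be the space of branched
minimal immersions $M\to\CP^2$, that is, nonconstant weakly conformal harmonic maps, of degree $q$ and area $A$.
We give it the $\Cscr^\infty$ topology. The holomorphic and antiholomorphic maps are those with $A=|q|$.

\begin{theorem}\label{th:minimal}
Let $q$ and $A$ be integers of the same parity with $|q|>2g-2$ and $A>3|q|$. Put $d=(A-q)/2$ and $e=(A+q)/2$.
Then the twistor lifting is a continuous map $\Mscr_{q,A}(M)\to\Cscr_{d,e}(M,X)$, and it induces an isomorphism on
$H_i(\,\cdot\,;\Z)$ for
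\[
	i\le\min\Bigl\{A-3|q|+2g-4,\ \frac{|q|-4}5-8g\Bigr\}.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{th:legendrian}, it suffices to identify $\Mscr_{q,A}(M)$ with $\Lscr_{d,e}(M,X)$. The bijection is
due to Eells and Wood \cite{EW}, and we recall it. A Legendrian curve $(E_0,E_1)$ with $d,e>0$ defines the map
$\varphi=E_0^\perp\cap E_1$. This is a branched minimal immersion of degree $e-d$ and area $d+e$. Modulo $\varphi$,
its $\bar\partial$- and $\partial$-derivatives span $E_0$ and $E_1^\perp$, respectively, outside a finite set.

Conversely, let $\varphi\in\Mscr_{q,A}(M)$, viewed as a line bundle $\ell_0\subset M\times\C^3$. It is neither
holomorphic nor antiholomorphic. Its $\bar\partial$- and $\partial$-derivatives span line bundles
$\ell_{-1},\ell_1\subset\ell_0^\perp$, which extend smoothly across their zeros and are orthogonal by conformality.
The only off-diagonal components of $\partial$ on $\ell_{-1}\oplus\ell_0\oplus\ell_1$ are
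\[
	\ell_{-1}\to K\otimes\ell_0,\qquad \ell_0\to K\otimes\ell_1,\qquad \ell_1\to K\otimes\ell_{-1},
\]
and these are holomorphic for the induced holomorphic structures (see \cite{EW,BW}). The first two are nonzero.
If the third were nonzero too, then the degree would drop by at most $2g-2$ along each arrow of the cycle
$\ell_{-1}\to\ell_0\to\ell_1\to\ell_{-1}$. The three degrees sum to zero, so this would give
$|q|=|\deg\ell_0|\le2g-2$. Hence the third map vanishes, and $(\ell_{-1},\ell_{-1}\oplus\ell_0)$ is a holomorphic Legendrian
curve. This is the twistor lifting of $\varphi$. Its degree and class are $d$ and $e$.

The passage from $(E_0,E_1)$ to $\varphi$ is continuous by the Cauchy estimates. For the inverse, let
$\varphi_\nu\to\varphi$ in $\Mscr_{q,A}(M)$. Their liftings converge to the lifting of $\varphi$ locally uniformly outside
a finite set. Write the curves $\ell_{-1}(\varphi_\nu)$ by triples of sections of line bundles of degree $d$. Every subsequence
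has a further subsequence along which the bundles and the rescaled triples converge, with a nonzero limit. This limit defines
the curve $\ell_{-1}(\varphi)$, which also has degree $d$, so it has no base points. The convergence is therefore uniform on
$M$. The same argument applies to the dual curves.
\end{proof}

Every nonconstant harmonic map $S^2\to\CP^2$ is a branched minimal immersion, and its normalised energy equals its area.
For maps of degree $q$ that are not holomorphic or antiholomorphic, the possible values are $3|q|+4+2r$ with
$r=0,1,2,\dots$ (see \cite{EW,Crawford}). Write $\mathrm{Harm}_{q,r}$ for the space of these maps.

\begin{corollary}\label{cor:spheres}
In degrees $i\le\min\{2r,(|q|-4)/5\}$, the space $\mathrm{Harm}_{q,r}$ has the integral homology of a component of
$\Cscr(S^2,X)$, and the rational homology of $S^2\times S^3\times S^5$. If $r\ge1$ and $|q|\ge9$, then
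\[
	H_1(\mathrm{Harm}_{q,r};\Z)\cong\Z/\gcd(r+2,\,3q).
\]
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{th:minimal}. For the others we may assume that $q>0$, so $d=q+r+2$ and $e=2q+r+2$.
Write $X=SU(3)/T$ with $T$ a maximal torus. There is a fibre sequence
\[
	\Cscr_{d,e}(S^2,X)\longrightarrow\Cscr_{d,e}(S^2,BT)\simeq BT\longrightarrow\Cscr(S^2,BSU(3)).
\]
The last space is simply connected. Its rational cohomology is the polynomial algebra on $c_2$, $c_3$ and their slant
products with $[S^2]$. The slant product of $c_2$ generates its second integral cohomology group.

Let $x_0,x_1,x_2\in H^2(BT)$ be the Chern roots, with $\sum x_j=0$, and let $t=(-d,d-e,e)$ be their degrees on $S^2$.
The four classes pull back to the elementary symmetric polynomials $\sigma_2(x)$, $\sigma_3(x)$ and their derivatives in
the direction $t$. The derivative of $\sigma_2$ is $-\sum t_jx_j$. Its values on
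$\pi_2(BT)=\{x\in\Z^3:\sum x_j=0\}$ are generated by $2d-e=r+2$ and $2e-d=3q+r+2$. The exact homotopy sequence gives
\[
	\pi_1\bigl(\Cscr_{d,e}(S^2,X)\bigr)\cong\Z/\gcd(r+2,3q).
\]

The rational cohomology of the fibre is the Koszul homology of the four polynomials over $H^*(BT;\Q)$. The form $\sigma_2$
is definite on the real plane $\sum x_j=0$. Hence $\sum t_jx_j$ and $\sigma_2$ form a regular sequence, with quotient
$\Q[x]/(x^2)$. The other two polynomials vanish in this quotient, and they contribute exterior generators of degrees $3$ and $5$.
\end{proof}

The condition that $|d-e|$ be large enters through $\chi$, the expected dimension of $V_\lambda$. Near the diagonal this number
is small, and our linear systems no longer separate many points.

\begin{problem}
Does Theorem \ref{th:legendrian} hold in a range which tends to infinity with $\min\{2d-e,2e-d\}$ alone? This would include
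minimal surfaces of degree zero.
\end{problem}

\begin{problem}
Is there a corresponding theorem for compact Legendrian curves in $\CP^{2n+1}$, and in $\P(T^*\CP^n)$ for $n\ge3$?
The case of $\CP^3$ would bear on the spaces of harmonic maps $S^2\to S^4$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AFL} A.~Alarc\'on, F.~Forstneri\v c, and F.~L\'arusson.
Holomorphic Legendrian curves in $\CP^3$ and superminimal surfaces in $\mathbb S^4$.
{\em Geom. Topol.} 25 (2021), 3507--3553.

\bibitem{Aumonier} A.~Aumonier.
An h-principle for complements of discriminants. {\em Geom. Topol.} 29 (2025).

\bibitem{BHMM} C.~P. Boyer, J.~C. Hurtubise, B.~M. Mann, and R.~J. Milgram.
The topology of the space of rational maps into generalized flag manifolds.
{\em Acta Math.} 173 (1994), 61--101.

\bibitem{Bryant} R.~L. Bryant.
Conformal and minimal immersions of compact surfaces into the $4$-sphere.
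{\em J. Differential Geom.} 17 (1982), 455--473.

\bibitem{BW} F.~E. Burstall and J.~C. Wood.
The construction of harmonic maps into complex Grassmannians.
{\em J. Differential Geom.} 23 (1986), 255--297.

\bibitem{Crawford} T.~A. Crawford.
The space of harmonic maps from the $2$-sphere to the complex projective plane.
{\em Canad. Math. Bull.} 40 (1997), 285--295.

\bibitem{Dimca} A.~Dimca. {\em Sheaves in topology}. Universitext, Springer, 2004.

\bibitem{EW} J.~Eells and J.~C. Wood.
Harmonic maps from surfaces to complex projective spaces.
{\em Adv. Math.} 49 (1983), 217--263.

\bibitem{EH} D.~Eisenbud and J.~Harris.
Divisors on general curves and cuspidal rational curves.
{\em Invent. Math.} 74 (1983), 371--418.

\bibitem{FL1} F.~Forstneri\v c and F.~L\'arusson.
The Oka principle for holomorphic Legendrian curves in $\C^{2n+1}$.
{\em Math. Z.} 288 (2018), 643--663.

\bibitem{FL2} F.~Forstneri\v c and F.~L\'arusson.
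Holomorphic Legendrian curves in projectivised cotangent bundles.
{\em Indiana Univ. Math. J.} 71 (2022); arXiv:1809.09391.

\bibitem{FGKO} M.~Furuta, M.~A. Guest, M.~Kotani, and Y.~Ohnita.
On the fundamental group of the space of harmonic $2$-spheres in the $n$-sphere.
{\em Math. Z.} 215 (1994), 503--518.

\bibitem{Guest} M.~A. Guest.
Topology of the space of absolute minima of the energy functional.
{\em Amer. J. Math.} 106 (1984), 21--42.

\bibitem{GO} M.~A. Guest and Y.~Ohnita.
Group actions and deformations for harmonic maps.
{\em J. Math. Soc. Japan} 45 (1993), 671--704.

\bibitem{Kirwan} F.~Kirwan.
On spaces of maps from Riemann surfaces to Grassmannians and applications to the cohomology of moduli of vector bundles.
{\em Ark. Mat.} 24 (1986), 221--275.

\bibitem{Kleiman} S.~L. Kleiman.
The transversality of a general translate. {\em Compositio Math.} 28 (1974), 287--297.

\bibitem{LW} L.~Lemaire and J.~C. Wood.
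On the space of harmonic $2$-spheres in $\CP^2$. {\em Internat. J. Math.} 7 (1996), 211--225.

\bibitem{Loo} B.~Loo.
The space of harmonic maps of $S^2$ into $S^4$. {\em Trans. Amer. Math. Soc.} 313 (1989), 81--102.

\bibitem{Mostovoy} J.~Mostovoy.
Truncated simplicial resolutions and spaces of rational maps. {\em Q. J. Math.} 63 (2012), 181--187.

\bibitem{Segal} G.~Segal.
The topology of spaces of rational functions. {\em Acta Math.} 143 (1979), 39--72.

\bibitem{Vassiliev} V.~A. Vassiliev.
{\em Complements of discriminants of smooth maps: topology and applications}.
Transl. Math. Monogr. 98, Amer. Math. Soc., 1992.

\bibitem{Ye} Y.-G. Ye.
Complex contact threefolds and their contact curves. arXiv:alg-geom/9202003.

\end{thebibliography}

\end{document}
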